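\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title[Critical heights of projective correspondences]{Critical heights of variable-separated correspondences on the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\hcrit}{\hat{h}_{\mathrm{Crit}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Corr}{\operatorname{Corr}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
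\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\begin{abstract}
We study correspondences $g(y)=f(x)$, where $f$ and $g$ are rational functions of degrees $d>e\geq 2$. For polynomials, Ingram compared a critical height with a Weil height, and deduced that postcritically constrained correspondences have bounded height. We prove that the critical height is commensurate with a moduli height on a dense Zariski open subset of the full moduli space, and also on the entire locus where $g$ is a polynomial and $f$ has a pole of order greater than $e$ at infinity. Postcritically constrained correspondences, which we show are Zariski dense, therefore have bounded height outside of a proper closed subset. This subset cannot in general be reduced to the Latt\`es examples, which disproves two conjectures of Ingram.
\end{abstract}

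\maketitle

\section{Introduction}

Two rational functions $f$ and $g$ over $\CC$, of degrees $d>e$, define a \emph{variable-separated correspondence}
\[C:g(y)=f(x)\]
on $\PP^1$. A \emph{path} is a sequence $x_0,x_1,\dots$ with $g(x_{n+1})=f(x_n)$ for all $n$, and $a\in\PP^1$ is a \emph{critical point} of $C$ if $f$ ramifies at $a$ or $f(a)$ is a critical value of $g$. Following Ingram~\cite{affine}, we call $C$ \emph{postcritically constrained} (PCC) if some preperiodic path issues from each critical point. For $g(y)=y$ this says that $f$ is postcritically finite.

When $f$ and $g$ are polynomials, Ingram~\cite[Theorems~1.1 and~1.2]{affine} showed that PCC correspondences of bidegree $(d,e)$ have bounded height, by proving that a certain critical height differs from a Weil height by a bounded amount. For rational $f$ and $g$ he conjectured that the PCC correspondences have bounded height apart from the \emph{Latt\`es examples}, and that these account for all non-isotrivial PCC families~\cite[Conjectures~1.5 and~1.4]{affine}. Here $C$ is a Latt\`es example if $f$ and $g$ both lift, through one surjection $E\to\PP^1$, to self-maps of an elliptic curve $E$.

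The case $e=1$ is understood. Benedetto, Ingram, Jones, and Levy~\cite{bijl} proved the height bound, and Ingram~\cite{moduli} later showed that the critical height is commensurate with a moduli height away from the Latt\`es maps. Both proofs use the fact that a sufficiently attracting cycle attracts a critical orbit. Such a statement is of little help when $e\geq 2$, since a critical point with one attracted path may have another which is preperiodic. We know of no earlier height bound for $e\geq 2$ beyond the polynomial case.

Fix $d>e\geq 2$ from now on. Let $\Mcal_{d,e}$ be the moduli space of pairs $(f,g)$ up to the equivalence $(f,g)\sim(\psi\circ f\circ\phi^{-1},\psi\circ g\circ\phi^{-1})$, for $\psi,\phi\in\PGL_2$. It is an irreducible affine variety of dimension
\[N=2d+2e-4,\]
and we write $h_\Mcal$ for the height induced by an embedding in projective space. Let $\Scal_{d,e}\subseteq\Mcal_{d,e}$ consist of the classes of pairs in which $g$ is a polynomial and $f$ is a rational function with a pole of order greater than $e$ at $\infty$. This locus has dimension $2d-3$, and contains the polynomial locus, of dimension $d+e-2$.

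\begin{theorem}\label{th:bound}
There is a dense Zariski open set $U\subseteq\Mcal_{d,e}$ such that the PCC correspondences in $U(\CC)\cup\Scal_{d,e}(\CC)$ are algebraic points of $\Mcal_{d,e}$, of height bounded in terms of $d$ and $e$. In particular, only finitely many of them have any given degree over $\QQ$.
\end{theorem}

The polynomial normal forms of~\cite{affine} map finite-to-one into $\Scal_{d,e}$, so this contains Ingram's bound. It also establishes his conjectured bound, in every bidegree, outside of a proper closed subset.

We deduce Theorem~\ref{th:bound} from a comparison of heights. For $C$ defined over $\Qbar$, the canonical height~\cite{corr} of a path $P=(x_n)$ is $\hat h_C(P)=\lim (e/d)^nh(x_n)$. Set
\[\hcrit(C)=\max_{a\in\Crit(C)}\ \min_{P\text{ starting at }a}\hat h_C(P),\]
a quantity which depends only on the class of $C$ and vanishes if $C$ is PCC.

\begin{theorem}\label{th:main}
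There are a dense Zariski open set $U\subseteq\Mcal_{d,e}$, defined over $\Qbar$, and a constant $c\geq 1$, depending only on $d$, $e$, and the choice of $h_\Mcal$, such that
\[c^{-1}h_\Mcal(C)-c\leq\hcrit(C)\leq c\,h_\Mcal(C)+c\]
for all $C\in U(\Qbar)\cup\Scal_{d,e}(\Qbar)$.
\end{theorem}

The critical height of~\cite{affine} is assembled from polynomial escape rates, and so is not defined in this generality. As in the case $e=1$~\cite{moduli}, we obtain commensurability, and not the equality up to $O(1)$ available for polynomials. We do not determine the complement of $U$. It is, however, in general larger than was conjectured.

\begin{theorem}\label{th:counter}
Let $L_t(x)=(x^2-t)^2/(4x(x-1)(x-t))$. Each of the families
\begin{gather}
y^e=L_t(x^e)\qquad(e\geq 3\text{ fixed},\ t\neq 0,1),\label{eq:ex1}\\
y+y^{-1}=tx^2+t^{-1}x^{-2}\qquad(t\neq 0)\label{eq:ex2}
\end{gather}
is non-isotrivial, has unbounded height, and consists of PCC correspondences, none equivalent to a Latt\`es example. The curves~\eqref{eq:ex1} are irreducible. In particular, Conjectures~1.4 and~1.5 of~\cite{affine} are false.
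\end{theorem}

In~\eqref{eq:ex1} the pole at $\infty$ has order exactly $e$, so the inequality defining $\Scal_{d,e}$ cannot be relaxed.

One might worry that removing a closed set from $\Mcal_{d,e}$ removes every PCC correspondence. The next result, known for $e=1$~\cite{demarco}, rules this out.

\begin{theorem}\label{th:dense}
The PCC correspondences are Zariski dense in $\Mcal_{d,e}$.
\end{theorem}

On $\Scal_{d,e}$, we prove Theorem~\ref{th:main} by summing the local estimates of Section~\ref{sec:local}. Antecedents for $e=1$ are the treatments of superattracting points by Levy~\cite{levy} and Ingram~\cite[Theorem~3]{moduli}. On $U$ we apply Siu's bigness criterion, a method of Habegger~\cite{habegger} which has been developed for families of endomorphisms by Yuan and Zhang~\cite{yz} and by Gauthier, Taflin, and Vigny~\cite{gtv}. The required positivity comes from parameters at which critical paths land transversally on a repelling point, following Buff and Epstein~\cite{be} (see also~\cite{agmv}, and~\cite{siqueira} for related parameters in unicritical families of correspondences).

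The new difficulty is that intersection numbers see an \emph{average} over paths, whereas $\hcrit$ involves a \emph{minimum}. We overcome this in Section~\ref{sec:geom} by proving that the relevant varieties of critical paths are irreducible. In Section~\ref{sec:transverse} we construct transverse parameters directly, with no appeal to Thurston rigidity. The height inequalities are proved in Section~\ref{sec:global}, and the examples are treated in Section~\ref{sec:examples}.

\section{Variable-separated projective correspondences}\label{sec:geom}

Varieties are taken over $\Qbar\subseteq\CC$. Let $\Hom_d\subseteq\PP^{2d+1}$ be the affine variety of rational functions of degree $d$, and let $\Corr_{d,e}=\Hom_d\times\Hom_e$. We write $B(C)$ for the set of all critical values of $f$ and of $g$, so that $B(C)=f(\Crit(C))$ and $2\leq\#B(C)\leq N$. Thus $C$ is PCC if and only if, for each $b\in B(C)$, a preperiodic path starts at some point of $g^{-1}(b)$. The \emph{length} of a finite path $x_0,\dots,x_n$ is $n$.

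\begin{lemma}
The quotient $\Mcal_{d,e}=\Corr_{d,e}/\PGL_2^2$ is an irreducible affine variety of dimension $N$, whose geometric points are the equivalence classes.
\end{lemma}

\begin{proof}
The group is reductive and $\Corr_{d,e}$ is affine. It is enough to show that stabilizers are finite, since then all orbits have dimension $6$ and are closed. Let $(\psi,\phi)$ lie in the identity component of the stabilizer of $(f,g)$. Then $\phi$ determines $\psi$, and fixes each point of $f^{-1}(B(C))\cup g^{-1}(B(C))$. If this set has three or more points, then $\phi=1$. Otherwise, in suitable coordinates, $f=ax^{\pm d}$, $g=by^{\pm e}$, and $\phi(x)=tx$ with $t^{\pm d}=t^{\pm e}$, which leaves finitely many $t$.
\end{proof}

\begin{lemma}\label{lem:riemann}
The morphism $\Hom_d\to\PP^{2d-2}\times(\PP^1)^3$ sending $f$ to its branch divisor and the values $f(0),f(1),f(\infty)$ has finite fibres.
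\end{lemma}

\begin{proof}
A given branch divisor allows finitely many monodromy representations, and hence finitely many $f$ up to pre-composition by some $\phi\in\PGL_2$. The three values then confine $\phi(0),\phi(1),\phi(\infty)$ to a finite set.
\end{proof}

\begin{definition}
A pair $(f,g)$ is \emph{simple} if $f$ has $2d-2$ distinct critical values, $g$ has $2e-2$ distinct critical values, and $g$ is injective on the critical points of $f$. A \emph{marking} of a simple pair is a tuple $(a_1,\dots,a_N)$ such that $a_1,\dots,a_{2d-2}$ are the critical points of $f$, and $g(a_{2d-1}),\dots,g(a_N)$ are the critical values of $g$. A marked pair is \emph{normalized} if $(a_1,a_2,a_3)=(0,1,\infty)$ and $g$ fixes these three points.
\end{definition}

The simple pairs form a dense, open, invariant subset of $\Corr_{d,e}$. Over it, each critical value of $g$ has exactly $e-1$ preimages, which move holomorphically, so the marked pairs form a finite \'etale cover. Each marked pair is normalized by a unique element of $\PGL_2^2$. The normalized marked pairs therefore form a smooth variety of pure dimension $N$, and \emph{we use $W$ to denote any one of its finitely many irreducible components}. Note that $\PGL_2^2\times W$ is a finite \'etale cover of the variety of simple pairs, and that $W\to\Mcal_{d,e}$ is dominant.

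Let $W_n\subseteq W\times(\PP^1)^{nN}$ be the scheme parametrizing a point of $W$ together with $N$ paths
\[a_j=x_{j,0},\ x_{j,1},\ \dots,\ x_{j,n}\qquad(1\leq j\leq N).\]
It is obtained from $W$ by repeated base change of $g$, and so is finite and flat over $W$. To see that it is irreducible, we need only vary $f$ by post-composition.

\begin{lemma}\label{lem:twist}
Let $k=\Qbar$, let $(f,g)\in\Corr_{d,e}(k)$ with $f\notin k(g)$, and let $a_1,\dots,a_N\in\PP^1(k)$ have distinct images under $f$. Let
\[M(w)=c+\frac{t}{w-p}\]
be the generic element of $\PGL_2$, defined over $K=k(c,t,p)$. Then the finite $K$-scheme of tuples of paths of $g(y)=M(f(x))$, of any prescribed lengths and starting at $a_1,\dots,a_N$, is the spectrum of a field.
\end{lemma}

\begin{proof}
After composing $f$ with a fixed M\"obius transformation, we may assume that the $f(a_j)$ are finite. Let $k'$ be an algebraic closure of $k(c)$. The roots of $g(y)=c$ in $k'$ are simple and transcendental over $k$. If $f$ took the same value at all of them, this value would lie in $k(c)$, giving $f\in k(g)$. So there are roots $\beta_1,\beta_2$ with $f(\beta_1)\neq f(\beta_2)$, and both values lie in $k'\setminus k$.

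We induct on the sum of the lengths. Suppose that the scheme for certain lengths is the spectrum of a field $A$, and that we wish to lengthen the $j$th path, whose last vertex is $x$. Put $\theta=f(a_j)$ if this path has length $0$, and $\theta=f(\beta_2)$ otherwise. With $u$ a new variable, embed $K$ in $F=k'(u)((t))$ by $p\mapsto\theta+tu$.

If $x'\in\PP^1(F)$ satisfies $f(x')=\theta'+O(t)$ with $\theta'\in k'\setminus\{\theta\}$, then $M(f(x'))=c+t/(\theta'-\theta)+O(t^2)$. By Hensel's Lemma, $x'$ has successors
\[\beta_\nu+\frac{t}{g'(\beta_\nu)(\theta'-\theta)}+O(t^2)\in F\qquad(\nu=1,2).\]
Build paths of the given lengths by choosing $\nu=2$ at the last step of the $j$th path, if it has one, and $\nu=1$ at all other steps. The condition $\theta'\neq\theta$ holds each time, so we obtain a $K$-homomorphism $A\to F$, necessarily injective. Under it $f(x)=\theta+\kappa t+O(t^2)$ with $\kappa\in k'$, whence
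\[w:=M(f(x))=c+\frac{1}{\kappa-u}+O(t).\]
Write $g=g_1/g_2$ in lowest terms. The reduction $\bar w$ of $w$ generates $k'(u)$ over $k'$, so $g_1(y)-\bar wg_2(y)$ is irreducible of degree $e$ over $k'(u)$. Hence $g_1(y)-wg_2(y)$ is irreducible of degree $e$ over $F$, and so over $A$. The scheme of lengthened paths is thus the spectrum of the field $A[y]/(g_1-wg_2)$.
\end{proof}

\begin{proposition}\label{prop:irred}
For each $n$, the scheme $W_n$ is integral, and generically \'etale over $W$.
\end{proposition}

\begin{proof}
Start from a point of $W$, and replace $g$ by $g\circ\phi^{-1}$ and $a_j$ by $\phi(a_j)$ for $j>2d-2$. For $\phi$ in a connected Zariski neighbourhood of $1\in\PGL_2$ the result is a marked simple pair, whose normalization again lies in $W$. Since $\PGL_2$ is doubly transitive, a general $\phi$ makes the $f(a_j)$ distinct, and makes $f$ separate two points in a fibre of $g$. Some point of $W$ therefore satisfies the hypotheses of Lemma~\ref{lem:twist}.

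The group $\PGL_2$ acts freely on $W$ by $f\mapsto M\circ f$. By the lemma, the fibre of $W_n$ over the generic point of the orbit of our chosen point is a single reduced point. There $W_n$ is \'etale over $W$, and so regular. Every irreducible component of $W_n$ maps onto $W$, by flatness and finiteness, and hence contains this regular point. So there is just one component. Being generically reduced and finite flat over $W$, the scheme $W_n$ is reduced.
\end{proof}

\section{Local estimates}\label{sec:local}

Here $v$ denotes an absolute value on $\Qbar$ extending a standard absolute value on $\QQ$, and $\diam_v(S)=\max_{x,x'\in S}|x-x'|_v$ for a finite non-empty set $S\subseteq\Qbar$. Constants $c_v\geq 1$ are \emph{admissible} if they depend only on the place of $\QQ$ below $v$, and equal $1$ for all but finitely many such places. The first lemma lets us do our estimating over $\CC$.

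\begin{lemma}\label{lem:transfer}
Let $X\subseteq\AA^{r+1}$ be a constructible set defined over $\QQ$, and suppose that $|z_0|\leq c\max_{j\geq 1}|z_j|$ on $X(\CC)$ for some $c$. Then there are admissible constants such that $|z_0|_v\leq c_v\max_{j\geq 1}|z_j|_v$ on $X(\Qbar)$.
\end{lemma}

\begin{proof}
The image of $X\setminus\{0\}$ in $\PP^r$ is constructible, so its Zariski closure equals its Euclidean closure, and omits $[1:0:\dots:0]$. Hence a homogeneous polynomial with rational coefficients, monic in $z_0$, vanishes on $X$. Now apply the triangle or ultrametric inequality.
\end{proof}

\begin{lemma}\label{lem:f}
There are admissible constants, depending only on $d$, with the following property. Let $f\in\Hom_d(\Qbar)$ satisfy $f(x)=ax^m+O(x^{m-1})$ at $\infty$, with $a\neq 0$ and $m\geq 1$. If $S,T\subseteq\Qbar$ are finite and non-empty, and $T\cup\{\infty\}$ contains $f(S)$ and all critical values of $f$, then
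\[|a|_v\diam_v(S)^m\leq c_v\diam_v(T).\]
\end{lemma}

\begin{proof}
We first prove the analogous statement over $\CC$, with constant $4^m$. Translate so that $0\in T$, let $R>\diam(T)$, and let $V$ be the component of $\{R<|f|\leq\infty\}$ containing $\infty$. With its poles removed, $V$ is a connected finite cover of a punctured disk. So $V$ contains no pole besides $\infty$, and there is a conformal isomorphism
\[\chi:\{R^{1/m}<|\zeta|\leq\infty\}\to V,\qquad f(\chi(\zeta))=\zeta^m.\]
We have $\chi(\zeta)=a^{-1/m}\zeta+O(1)$ for some choice of root. By Koebe's theorem, in its form for the exterior of a disk, the complement of $V$ has diameter at most $4(R/|a|)^{1/m}$. Each point of $S$ is a finite pole or maps into $T$, and so lies in this complement. Now let $R\to\diam(T)$.

For each $m\leq d$, apply Lemma~\ref{lem:transfer} to the set of tuples
\[\big(a(x-x')^m,\ w_1-w_0,\ \dots,\ w_{2d}-w_0\big),\]
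where $f$ is as in the statement, $x,x'\in\AA^1$, and $\{w_0,\dots,w_{2d},\infty\}$ contains $f(x)$, $f(x')$, and the critical values of $f$. This set is constructible by Chevalley's theorem. Taking $x,x'\in S$ and suitable $w_j\in T$ gives the claim.
\end{proof}

For polynomials there is an inequality in the other direction, closely related to \cite[Lemma~2.4]{affine}.

\begin{lemma}\label{lem:g}
There are admissible constants, depending only on $e$, with the following property. If $g(y)=by^e+\cdots\in\Qbar[y]$ has degree $e$, and $S\subseteq\Qbar$ is a finite set such that $g(S)$ contains the finite critical values of $g$, then
\[\diam_v(g(S))\leq c_v|b|_v\diam_v(S)^e.\]
\end{lemma}

\begin{proof}
We may assume that $b=1$, $0\in S$, and $g(0)=0$. Writing $g'(y)=e\prod(y-t_j)$, we see that $g(y)$ is a form of degree $e$ in $y,t_1,\dots,t_{e-1}$ with rational coefficients. Choose $\xi_j\in S$ with
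\[g(\xi_j)=g(t_j)\qquad(1\leq j<e).\]
These equations define a closed cone in the variables $t_j,\xi_j$. If all $\xi_j$ vanish, then so do all finite critical values of $g$. In that case $g$ has only one root, so $g=y^e$ and all $t_j$ vanish. By compactness, $\max|t_j|\leq c\max|\xi_j|$ on the complex points of the cone. Lemma~\ref{lem:transfer} gives $\max|t_j|_v\leq c_v\diam_v(S)$, and the result follows on estimating $g(y)$ for $y\in S$.
\end{proof}

\section{Transverse parameters}\label{sec:transverse}

In this section we work over $\CC$, and write $f_\lambda$, $g_\lambda$, $a_j(\lambda)$ for the data attached to $\lambda\in W(\CC)$. We use standard facts from complex dynamics, including Koenigs linearization with holomorphic parameters, which can be found in~\cite{milnorbook}.

\begin{definition}\label{def:transverse}
A point $\lambda_0\in W(\CC)$ is \emph{transverse} if there are a point $\beta(\lambda)$ at which $f_\lambda$ and $g_\lambda$ agree, and paths of a common length from the $a_j(\lambda)$ to points $y_j(\lambda)$, all holomorphic in $\lambda$ near $\lambda_0$, such that:
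\begin{enumerate}
\item[(i)] $g_{\lambda_0}$ is unramified at $\beta(\lambda_0)$, and the local branch of $g_{\lambda_0}^{-1}\circ f_{\lambda_0}$ fixing this point is repelling there;
\item[(ii)] $y_j(\lambda_0)=\beta(\lambda_0)$ for all $j$, and the $N$ functions $y_j-\beta$, computed in a chart, are local coordinates on $W$ at $\lambda_0$;
\item[(iii)] for the parameter $\lambda_0$, every point of $\PP^1(\CC)$ is the end of finite paths starting arbitrarily close to $\beta(\lambda_0)$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:transverse}
Each $W$ contains transverse points, and their images are Zariski dense in $\Mcal_{d,e}$.
\end{proposition}

\begin{proof}
We will perturb the graph of the quadratic map
\[f_0(x)=\frac{i}{2}\left(x+\frac1x\right)\]
by adding poles with small residues. The critical orbits of $f_0$ are $\pm1\mapsto\pm i\mapsto0\mapsto\infty\mapsto\infty$. Its Julia set is therefore the whole sphere, and all backward orbits are dense. It has a fixed point $\beta_0$, with $\beta_0^2=i/(2-i)$, of multiplier $\rho=i-1$, while the multiplier at $\infty$ is $-2i=\rho^2$.

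No critical orbit meets $\beta_0$, so exactly $2^{l-1}$ points first reach $\beta_0$ after $l$ steps. For one large $l$, choose among them points
\[s_1,\dots,s_{d-2},\quad t_1,\dots,t_{e-1},\quad\gamma\]
with distinct images under $f_0$. Let $\Sigma$ be the set of the $s_r$ and $t_k$, and let $\mathcal D$ be the backward orbit of $\gamma$. The orbits of points of $f_0(\Sigma)\cup\mathcal D$ reach $\beta_0$ and avoid $\Sigma\cup\{\pm1,\pm i,0,\infty\}$.

\emph{Step 1: the family.} For $z=(u_0,v_0,\dots,u_{d-2},v_{d-2},p_1,q_1,\dots,p_{e-1},q_{e-1})$ in the unit ball of $\CC^N$ and small $\delta\in\CC$, put
\begin{align*}
f(x)&=f_0(x)+\delta\left(u_0+v_0\left(x+\frac1x\right)\right)+\sum_{r=1}^{d-2}\frac{\delta^2f_0'(s_r)v_r^2}{x-s_r-\delta u_r},\\
g(y)&=y+\sum_{k=1}^{e-1}\frac{\delta q_k}{y-t_k-\delta p_k}.
\end{align*}
Near any $x\in\PP^1$ with $x\notin\{s_r\}$ and $f_0(x)\notin\{t_k\}$, there is a branch $\phi$ of $g^{-1}\circ f$ which is holomorphic in $(\delta,z,x)$ and equal to $f_0$ at $\delta=0$. Away from $0$ and $\infty$,
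\begin{equation}\label{eq:phi}
\phi(x)=f_0(x)+\delta\left(u_0+v_0\left(x+\frac1x\right)-\sum_k\frac{q_k}{f_0(x)-t_k}\right)+O(\delta^2),
\end{equation}
while $\phi(0)=\phi(\infty)=\infty$. Let $\beta$ be the fixed point of $\phi$ near $\beta_0$. The multipliers of $\phi$ at $\beta$ and $\infty$ are $\rho+O(\delta)$ and $\rho^2+O(\delta)$. At each of these points choose a linearizing coordinate, holomorphic in $(\delta,z)$ and independent of $z$ at $\delta=0$, which maps a neighbourhood onto a disk about $0$ of fixed radius $\epsilon$.

Now restrict $z$ to an open ball $\Omega$, whose closure lies in the unit ball and avoids the hyperplanes $v_r=0$ ($r\geq 1$) and $q_k=0$. All error terms below are uniform on $\Omega$. Two critical points of $f$ are $\pm1+O(\delta^2)$. The substitution $x=s_r+\delta X$ shows that the others are $s_r+\delta(u_r\pm v_r)+O(\delta^2)$, with critical values
\begin{equation}\label{eq:cv}
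f_0(s_r)+\delta\left(f_0'(s_r)(u_r\pm2v_r)+u_0+v_0(s_r+s_r^{-1})\right)+O(\delta^2).
\end{equation}
Similarly the critical values of $g$ are $t_k\pm2\sqrt{\delta q_k}+O(\delta)$, and $g$ tends to the identity away from the $t_k$. Hence $(f,g)$ is simple, of bidegree $(d,e)$, for small $\delta\neq 0$. For each such $\delta$, as $\Omega$ is simply connected, there is a marking which is holomorphic in $z$ and whose normalization defines a map $\iota_\delta:\Omega\to W(\CC)$. The last $2e-2$ marked points are within $o(1)$ of the set $\{t_k\}$.

Besides the branch of $g^{-1}$ close to the identity, the substitution $y=t_k+\delta Y$ gives branches
\[\tau_k(w)=t_k+\delta\left(p_k+\frac{q_k}{w-t_k}\right)+O(\delta^2),\]
for $w$ in any compact subset of $\CC\setminus\{t_k\}$. These contract strongly, which will make the choice of marking irrelevant.

\emph{Step 2: independent paths.} We send each marked point close to $\infty$ or $\beta$.

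To the critical points near $\pm1$ apply $\phi$ twice. By~\eqref{eq:phi} and $f_0'(\pm i)=i$, we arrive at
\[\delta\big((1+i)u_0\pm2iv_0+\ell_\pm(q)\big)+O(\delta^2),\]
where the $\ell_\pm$ are linear forms in $q=(q_k)$. Apply $\phi$ once more, recalling that it is univalent near $0$ and sends $0$ exactly to $\infty$.

From the critical points near $s_r$, pass to the preimage of~\eqref{eq:cv} under the branch of $g^{-1}$ close to the identity, and then apply $\phi$ a further $l-1$ times.

Label the last $2e-2$ marked points, in any way, by pairs $(k,\nu)$ with $1\leq k<e$ and $\nu\in\{1,2\}$. To the point labelled $(k,\nu)$ apply $\tau_1\circ f$, reaching $t_1+O(\delta)$. If $\nu=2$, next apply $\phi$. Then apply $\tau_k\circ f$, reaching
\[t_k+\delta\left(p_k+\frac{q_k}{f_0^{\nu}(t_1)-t_k}\right)+O(\delta^2),\]
where $f_0^\nu$ is the $\nu$th iterate. Finally apply $\phi$ a further $l$ times.

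Along the orbits leading to $\beta_0$, each use of $\phi$ multiplies the coefficient of $\delta$ by a non-zero constant, and adds a linear form in $u_0,v_0,q$ which depends only on the underlying orbit of $f_0$. The same holds for the branch of $g^{-1}$ close to the identity, and for the passage to the linearizing coordinate at $\beta$. So the $j$th path ends at a point with linearizing coordinate $\delta\Psi_j(z)+O(\delta^2)$, where up to order and non-zero constant factors the $\Psi_j$ are
\begin{gather*}
(1+i)u_0\pm2iv_0+\ell_\pm(q),\qquad u_r\pm2v_r+\ell_r(u_0,v_0,q),\\
p_k+\frac{q_k}{f_0^{\nu}(t_1)-t_k}+\ell'_k(u_0,v_0,q),
\end{gather*}
for certain linear forms $\ell_r,\ell'_k$. These $N$ forms are independent. Indeed, if all vanish then $f_0(t_1)\neq f_0^2(t_1)$ gives $q=0$, the first pair then gives $u_0=v_0=0$, and the remaining variables vanish in turn. The forms do not depend on $\Omega$, so we may suppose that $\Omega$ was chosen with $|\Psi_j|<\epsilon/2$ on it.

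\emph{Step 3: landing on $\beta$.} Let $\delta=\delta_m=\rho^{-2m}$. Extend the paths ending near $\beta$ by $2m$ steps of $\phi$, and those ending near $\infty$ by $m$ steps. The new endpoints have linearizing coordinates $\Psi_j(z)+O(m|\delta_m|)$. As $m\to\infty$, the tuple of endpoints thus converges uniformly to an open holomorphic embedding $\Theta:\Omega\to\PP^1(\CC)^N$.

Let $z^*$ be any point of the dense set $\Theta^{-1}(\mathcal D^N)$. Some iterate $f_0^n$ sends every $\Theta_j(z^*)$ to $\beta_0$, without ramification. For $z$ near $z^*$, extend the paths by $n$ more steps of $\phi$, and call the endpoints $y_j$. The maps $z\mapsto(y_j-\beta)_j$ converge, uniformly near $z^*$, to a map which vanishes at $z^*$ with invertible derivative. For large $m$ they therefore have zeros $z_m\to z^*$, with invertible derivative. Further steps of $\phi$ preserve this property, so we can give the paths a common length.

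We claim that $\lambda_0=\iota_{\delta_m}(z_m)$ is transverse for large $m$. Condition (i) is clear. The map $g$ is unramified at every vertex of our paths after the initial one, so the paths and $\beta$ continue holomorphically to a neighbourhood of $\lambda_0$ in $W$. Normalizing multiplies each $y_j-\beta$ by a non-vanishing function. Since $\dim W=N$, the chain rule gives (ii), and also shows that $\iota_{\delta_m}$ is a local isomorphism at $z_m$.

For (iii), choose a strict iterated $f_0$-preimage $s'$ of $s_1$ in the linearizing neighbourhood of $\beta_0$. An iterate of $\phi$ is defined on a small neighbourhood of $s'$, and for large $m$ its image contains a fixed closed disk $O$ about $s_1$. We take $O$ so small that it contains no other point of $\Sigma$, and $f_0$ is finite and univalent near it. On $\partial O$ the map $f$ is $C^1$-close to $f_0$, so $f(\partial O)$ has winding number $0$ or $1$ about each point off it. Since $f$ has a pole inside $O$, the argument principle gives $f(O)=\PP^1(\CC)$. Hence every point has a predecessor in $O$, and so is the end of a path starting in the linearizing neighbourhood of $\beta$. Backward iteration of $\phi$ in this neighbourhood converges to $\beta$, proving (iii).

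\emph{Step 4: density.} Let $I$ be a regular function on $\Mcal_{d,e}$ vanishing at the images of all transverse points of $W$. On our family $I$ is a rational function of $(\delta,z)$. If it is not zero, write its numerator as $\delta^\kappa J(z)+O(\delta^{\kappa+1})$, with $J$ a non-zero polynomial. Evaluating at $(\delta_m,z_m)$, dividing by $\delta_m^\kappa$, and letting $m\to\infty$ gives $J(z^*)=0$. This is impossible, as the points $z^*$ are dense in $\Omega$. So $I$ vanishes on the family, hence on an open subset of $W(\CC)$, and hence identically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dense}]
At a transverse point, every marked point has a path ending at the fixed point $\beta$. The correspondence is therefore PCC, and Proposition~\ref{prop:transverse} applies.
\end{proof}

Let $\Phi_n:W_n\to(\PP^1)^N$ be the map $(x_{1,n},\dots,x_{N,n})$ recording the ends of the paths.

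\begin{lemma}\label{lem:degree}
There is a $c>0$ such that $\deg\Phi_n\geq c\,d^{nN}$ for all large $n$.
\end{lemma}

\begin{proof}
Let $\omega$ be the Fubini--Study form of mass $1$ on $\PP^1$, so that $\deg\Phi_n=\int_{W_n(\CC)}\bigwedge_jx_{j,n}^*\omega$, and normalize $dd^c$ so that $\log\|X\|$ is a potential for $\omega$. We use two facts from~\cite{bt}: for continuous plurisubharmonic functions $w_j$ on a domain in $\CC^N$, the measure $\bigwedge_{j=1}^N dd^cw_j$ gives no mass to proper analytic subsets, and it is weakly continuous under uniform convergence of the $w_j$.

Let $\lambda_0$ be transverse, with paths of length $n_0$. Near $\lambda_0$ choose holomorphic families of homogeneous lifts $\tilde f_\lambda,\tilde g_\lambda:\CC^2\to\CC^2$. For $X\in\CC^2\setminus\{0\}$ define
\[\Gamma_0(\lambda,X)=\log\|X\|,\qquad\Gamma_{n+1}(\lambda,X)=\frac1{de}\sum_{\tilde g_\lambda(Y)=\tilde f_\lambda(X)}\Gamma_n(\lambda,Y),\]
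where the $e^2$ solutions $Y$ are counted with multiplicity. These functions are continuous and plurisubharmonic, and $\Gamma_n(\lambda,tX)=\Gamma_n(\lambda,X)+\log|t|$. For $\lambda$ near $\lambda_0$ the difference $\Gamma_1-\Gamma_0$ is thus bounded, and
\[\sup|\Gamma_{n+1}-\Gamma_n|\leq(e/d)^n\sup|\Gamma_1-\Gamma_0|.\]
So the $\Gamma_n$ converge uniformly to some $\Gamma$. The function $\Gamma(\lambda_0,\cdot)$ is a potential for a probability measure $\mu$ on $\PP^1(\CC)$, the equilibrium measure of~\cite{ds}, and the recursion gives $f_{\lambda_0}^*(g_{\lambda_0})_*\mu=d\cdot\mu$. The support of $\mu$ therefore contains all predecessors of its points, and by (iii) it contains $\beta(\lambda_0)$. From now on we regard $\Gamma_n$ and $\Gamma$ as functions of $x\in\PP^1$ near $\beta(\lambda_0)$, using a fixed local section of $\CC^2\setminus\{0\}\to\PP^1$.

Let $\rho(\lambda)$ be the multiplier at $\beta(\lambda)$, and let $\Pi_\lambda$ be the inverse of a linearizing coordinate there. By (ii), the functions $\Pi_\lambda^{-1}(y_j(\lambda))$ are coordinates centred at $\lambda_0$. For $\zeta$ in a small polydisk $\Delta$ about $0\in\CC^N$, let $\lambda_r(\zeta)$ be the point with coordinates $\rho(\lambda_0)^{-r}\zeta$. For $\lambda=\lambda_r(\zeta)$, extending the paths by $r$ steps of the repelling branch gives endpoints
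\[y_{j,r}(\zeta)=\Pi_\lambda\big((\rho(\lambda)/\rho(\lambda_0))^r\zeta_j\big).\]
These converge uniformly to $\Pi_{\lambda_0}(\zeta_j)$, because $\rho(\lambda)-\rho(\lambda_0)$ is exponentially small in $r$. Hence the measures
\[\nu_r=\bigwedge_{j=1}^Ndd^c\,\Gamma(\lambda_r(\zeta),y_{j,r}(\zeta))\]
on $\Delta$ converge to the product measure $(\Pi_{\lambda_0}^*\mu)^{\otimes N}$, which is not zero. Fix $r$ with $\nu_r\neq 0$, and let $\nu_{r,n}$ be the analogous measure formed with $\Gamma_n$.

Off the branch locus of $W_{n_0+r+n}\to W$, the form $d^n\,dd^c\,\Gamma_n(\lambda_r,y_{j,r})$ is the sum of the pull-backs of $\omega$ by the ends of the $e^n$ paths of length $n$ from $y_{j,r}$. So $d^{nN}\nu_{r,n}$ is there the push-forward of $\bigwedge_jx_{j,n_0+r+n}^*\omega$ from an open subset of $W_{n_0+r+n}(\CC)$. The branch locus has no mass, and so
\[\deg\Phi_{n_0+r+n}\geq d^{nN}\nu_{r,n}(\Delta).\]
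Finally, $\liminf_n\nu_{r,n}(\Delta)\geq\nu_r(\Delta)>0$.
\end{proof}

\section{Global heights}\label{sec:global}

Put $\alpha=d/e$ and $h(f,g)=h(f)+h(g)$, where $h(f)$ is the height of $f$ in $\PP^{2d+1}$, and similarly for $g$. We write $F\ll G$ if $F\leq c(G+1)$, with $c$ independent of the point at which the functions are evaluated. For a morphism $\phi:X\to Y$ of quasi-projective varieties, with heights induced by projective embeddings, we have $h_Y\circ\phi\ll h_X$. If $\phi$ has finite fibres then also $h_X\ll h_Y\circ\phi$ (this holds on a dense open set by~\cite{silverman}, and everywhere by Noetherian induction).

In particular, $h_\Mcal(C)\ll h(f,g)$. Conversely, every class has a representative with $h(f,g)\ll h_\Mcal(C)$. Indeed, for any irreducible $Y\subseteq\Mcal_{d,e}$, spreading out a closed point of the fibre of $\Corr_{d,e}$ over the generic point of $Y$ gives a subvariety mapping with finite fibres onto a dense open subset of $Y$. Finitely many such subvarieties represent all classes.

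The usual resultant estimate gives $|h(f(x))-d\,h(x)|\ll h(f)$, and likewise for $g$. Along a path $P=(x_n)$ we thus have $|h(x_{n+1})-\alpha h(x_n)|\ll h(f,g)$, and summing a geometric series gives
\begin{equation}\label{eq:tate}
|h(x_n)-\alpha^n\hat h_C(P)|\leq c_0(h(f,g)+1),
\end{equation}
with $c_0$ depending only on $d$ and $e$. So $\hat h_C$ is continuous on the profinite set of paths from a given point, and the minima defining $\hcrit$ are attained. Critical points are roots of a binary form whose coefficients are bihomogeneous in those of $f$ and $g$, and so have height $\ll h(f,g)$. Taking $n=0$ in~\eqref{eq:tate}, and a representative as above, we get
\begin{equation}\label{eq:upper}
\hcrit(C)\ll h_\Mcal(C)\quad\text{on all of }\Mcal_{d,e}(\Qbar).
\end{equation}

Call a path \emph{small} if $\hat h_C(P)\leq\alpha\hcrit(C)$, a condition invariant under equivalence. A small path starts at each critical point. Deleting the first vertex of a minimizing path shows that, for each $b\in B(C)$, a small path also starts at some point of $g^{-1}(b)$. On any small path,
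\begin{equation}\label{eq:small}
h(x_n)\leq\alpha^{n+1}\hcrit(C)+c_0(h(f,g)+1).
\end{equation}
As in~\cite{moduli}, the point is that $c_0$ does not depend on $n$.

\begin{proposition}\label{prop:S}
We have $h_\Mcal\ll\hcrit$ on $\Scal_{d,e}(\Qbar)$.
\end{proposition}

\begin{proof}
Let $g$ be a polynomial, and let $f$ have a pole of order $m>e$ at $\infty$. For each finite $b\in B(C)$ choose a small path $(x_k)$ with $g(x_0)=b$. Let $S_n$ be the set of finite vertices $x_k$, with $k\leq n$, on these paths, and let $T_n=g(S_n)$. Then
\begin{equation}\label{eq:sets}
1\leq\#S_n\leq(n+1)N,\quad B(C)\subseteq T_n\cup\{\infty\},\quad f(S_n)\subseteq T_{n+1}\cup\{\infty\}.
\end{equation}

Suppose first that $S_1$ is a single point. After translations $S_1=\{0\}$ and $g(0)=0$, so $B(C)=\{0,\infty\}$. This forces $g=by^e$ and $f=a(x-s)^d$. The vertex $x_1$ is then finite, hence $0$, and so $s=0$. Thus $C$ is equivalent to $y^e=x^d$, a single class which we may ignore.

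Otherwise $\#S_1\geq 2$, and then $\#T_2\geq 2$ by Lemma~\ref{lem:f}. After affine changes of coordinate in the source and the target, both $S_1$ and $T_2$ contain $0$ and $1$. For a finite subset $S\supseteq\{0,1\}$ of a number field $K$, put
\[D(S)=\sum_{v\in M_K}\frac{[K_v:\QQ_v]}{[K:\QQ]}\log\diam_v(S),\]
and note that
\begin{equation}\label{eq:D}
\max_{x\in S}h(x)\leq D(S)\leq\sum_{x\in S}h(x)+\log2.
\end{equation}
When Lemmas~\ref{lem:f} and~\ref{lem:g} are summed over all places, the leading coefficients disappear by the product formula. So for some $c\geq 0$ depending only on $d$ and $e$,
\begin{equation}\label{eq:growth}
mD(S_n)\leq D(T_{n+1})+c\leq eD(S_{n+1})+2c\qquad(n\geq 1).
\end{equation}
Since $m\geq e+1$, this gives $D(S_{n+1})-2c\geq(m/e)(D(S_n)-2c)$.

The critical values of $f$ and $g$, and their values at $0,1,\infty$, all lie in $T_2\cup\{\infty\}$. By Lemma~\ref{lem:riemann}, \eqref{eq:D}, and~\eqref{eq:growth}, we have $h(f,g)\ll D(T_2)\ll D(S_2)$. Write this as $D(S_2)-2c\geq c_1h(f,g)-c_2$, with $c_1>0$. Combining with \eqref{eq:small}, \eqref{eq:sets}, and~\eqref{eq:D}, we obtain for $n\geq 2$
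\begin{multline*}
(m/e)^{n-2}\big(c_1h(f,g)-c_2\big)\leq D(S_n)\\ \leq(n+1)N\big(\alpha^{n+1}\hcrit(C)+c_0h(f,g)+c_0\big)+\log2.
\end{multline*}
Fix $n$ with $c_1(1+1/e)^{n-2}\geq(n+1)Nc_0+1$. Then $h_\Mcal(C)\ll h(f,g)\ll\hcrit(C)$.
\end{proof}

We turn to the general correspondence. Let $\overline W$ be the closure of $W$ in $\PP^{2d+1}\times\PP^{2e+1}\times(\PP^1)^N$, and let $H$ be the class of $\mathcal O(1,\dots,1)$ on it. Let $\overline W_n$ be the closure of $W_n$ in $\overline W\times(\PP^1)^{nN}$, and let $L_{j,k}$ be the pull-back of $\mathcal O(1)$ by $x_{j,k}$. We also write $H$ for its pull-backs.

\begin{lemma}\label{lem:big}
There is a rational $c_3>0$ such that $\sum_jL_{j,n}-c_3\alpha^nH$ is big on $\overline W_n$ for all large $n$.
\end{lemma}

\begin{proof}
Put $L=\sum_jL_{j,n}$. Since $L_{j,k}^2=0$, Lemma~\ref{lem:degree} gives
\[(L^N\cdot\overline W_n)=N!\deg\Phi_n\geq N!\,c\,d^{nN}.\]

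Next we bound $(L^{N-1}H\cdot\overline W_n)$. The variety $\overline W_n$ is a component, of codimension $nN$, of the locus in $\overline W\times(\PP^1)^{nN}$ defined by the $nN$ equations $g(x_{j,k})=f(x_{j,k-1})$. Each equation is a section of a nef class, to which we may add a nef class to obtain
\[E_{j,1}=dH+eL_{j,1}\qquad\text{or}\qquad E_{j,k}=H+dL_{j,k-1}+eL_{j,k}\quad(k\geq 2).\]
Impose the equations one at a time, keeping at each stage one component which contains $\overline W_n$. The dimension must drop at every stage, and what is discarded is effective. It follows that, for each $j_0$,
\[\Big(H\prod_{j\neq j_0}L_{j,n}\cdot\overline W_n\Big)\leq\Big(H\prod_{j\neq j_0}L_{j,n}\prod_{j,k}E_{j,k}\Big),\]
the right side being computed on $\overline W\times(\PP^1)^{nN}$. Only the monomial $H^N\prod_{j,k}L_{j,k}$ contributes. In $\prod_kE_{j,k}$ the coefficient of $L_{j,1}\cdots L_{j,n}$ is $e^n$, and that of $HL_{j,1}\cdots L_{j,n-1}$ is
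\[d^n+\sum_{k=2}^ne^{k-1}d^{n-k}\leq2d^n.\]
Summing over $j_0$ gives
\[(L^{N-1}H\cdot\overline W_n)\leq N!\,e^n(2d^n)^{N-1}(H^N\cdot\overline W).\]

Siu's criterion~\cite[Theorem~2.2.15]{laz} states that if $D_1,D_2$ are nef $\QQ$-divisors on an irreducible projective variety of dimension $N$, and $D_1^N>N D_1^{N-1}D_2$, then $D_1-D_2$ is big. By Proposition~\ref{prop:irred} it applies on $\overline W_n$. The two estimates verify its hypothesis for $D_1=L$ and $D_2=c_3\alpha^nH$, provided that $2^{N-1}N(H^N\cdot\overline W)c_3<c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By~\eqref{eq:upper} and Proposition~\ref{prop:S}, it remains to find a dense open set on which $h_\Mcal\ll\hcrit$. For each component $W$, fix an $n$ as in Lemma~\ref{lem:big} with $c_3\alpha^n\geq Nc_0+1$. Some positive multiple of the big class has a non-zero section, and the associated height is bounded below where this section does not vanish. Hence there is a proper closed subset $Z_W\subseteq W_n$ outside of which
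\begin{equation}\label{eq:siu}
\sum_{j=1}^Nh(x_{j,n})\geq(Nc_0+1)h(f,g)-O(1).
\end{equation}
As $W_n$ is irreducible, $\dim Z_W<N$. Remove from $\Mcal_{d,e}$ the classes which are not simple, and the closures of the images of the finitely many $Z_W$. What remains is a dense open set $U$.

Let $C\in U(\Qbar)$. We can choose a marking of $C$ such that a small path starts at every marked point. After normalizing, the marked pair lies in some $W$, and the initial segments of these paths give a point of $W_n\setminus Z_W$. By~\eqref{eq:siu} and~\eqref{eq:small},
\[(Nc_0+1)h(f,g)\leq N\alpha^{n+1}\hcrit(C)+Nc_0h(f,g)+O(1),\]
and so $h_\Mcal(C)\ll h(f,g)\ll\hcrit(C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bound}]
For $n\geq 1$, let $X_n\subseteq U\cup\Scal_{d,e}$ be the set of classes for which every critical point has a path of length $n$ with a repeated vertex. Each $X_n$ is constructible and defined over $\Qbar$, and their union is the PCC locus in $U\cup\Scal_{d,e}$. By Theorem~\ref{th:main}, $h_\Mcal\leq c^2$ on $X_n(\Qbar)$. Heights are unbounded on any constructible set of positive dimension, so $X_n$ is finite, and all of its complex points are algebraic. The last claim is Northcott's theorem.
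\end{proof}

\section{Exceptional correspondences}\label{sec:examples}

We will distinguish our families from Latt\`es examples by two conditions, both invariant under equivalence.

\begin{lemma}\label{lem:lattes}
Let $g(y)=f(x)$ be a Latt\`es example. If $f(z)=g(z)$, then $f$ and $g$ have the same local degree at $z$. If $f$ has four critical values, then all of its local degrees are at most $2$.
\end{lemma}

\begin{proof}
Let $\pi:E\to\PP^1$ be the map through which $f$ and $g$ lift. By \cite[Theorem~3.1 and Remark~3.3]{milnor}, $\pi$ is an unramified cover followed by a quotient by a finite group. Its local degree at a point above $z$ is thus a number $r(z)$ depending only on $z$. Non-constant self-maps of $E$ are unramified, so
\[r(f(z))=\deg_z(f)\,r(z)\quad\text{and}\quad r(g(z))=\deg_z(g)\,r(z).\]
This gives the first claim. Also $r\geq 2$ at each critical value of $f$, while $\sum_z(1-1/r(z))=2$ by the Riemann--Hurwitz formula. If there are four critical values then $r\leq 2$ everywhere, which gives the second claim.
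\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
The map $L_t$ is induced by doubling on the Legendre curve with parameter $t$. Its critical values are $0,1,t$, and it has simple poles at $0,1,t,\infty$. In~\eqref{eq:ex1}, then, the set $B(C)=\{0,1,t,\infty\}$ consists of critical values of $f(x)=L_t(x^e)$. Any $x$ with $x^e\in B(C)$ is followed by the fixed point $\infty$, so $C$ is PCC. Since $f$ has local degree $e\geq 3$ at $\infty$, Lemma~\ref{lem:lattes} shows that $C$ is not equivalent to a Latt\`es example. Since $f$ has a simple pole at $1$, the curve $y^e=f(x)$ is irreducible. The class of $C$ determines $B(C)$ up to a M\"obius transformation, and so determines $t$ up to six choices.

In~\eqref{eq:ex2} the successors of $x$ are $(tx^2)^{\pm1}$. We have $B(C)=\{2,-2,\infty\}=g(\{1,-1,\infty\})$, and the paths
\[\pm1\to t^{-1}\to t^{-1}\to\cdots,\qquad\infty\to\infty\to\cdots\]
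show that $C$ is PCC. At $\infty$ the maps $f$ and $g$ agree, but have local degrees $2$ and $1$, so Lemma~\ref{lem:lattes} again applies. An equivalence between two members of the family preserves $g^{-1}(B(C))=\{0,\infty,\pm1\}$, and so acts on the source through a fixed finite group. It also matches the sets $f^{-1}(B(C))=\{0,\infty\}\cup\{x:t^2x^4=1\}$, and so each class occurs for only finitely many $t$.

In both cases the map from the $t$-line to the moduli space has finite fibres. Hence the family is not isotrivial, and $h(t)\ll h_\Mcal(C)$ shows that its height is unbounded.
\end{proof}

\begin{remark}
Ingram~\cite[\S1]{affine} also asks whether a correspondence of critical height zero must be PCC. A variant of the non-repeating paths of height zero noted in~\cite{corr} shows that this fails already for polynomials. Consider $y^2-2=x^3-3x$. The successors of $\zeta+\zeta^{-1}$ are the points $\xi+\xi^{-1}$ with $\xi^2=\zeta^3$, and the finite critical points $1,-1,-2$ have this form with $\zeta$ a root of unity. Every critical path thus has bounded height, and both $\hcrit$ and the critical height of~\cite{affine} vanish. But the only successor of $1$ is $0=i+i^{-1}$, and from then on the order of $\zeta$ doubles at each step. No path from $1$ is preperiodic.
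\end{remark}

\end{document}
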